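\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Face numbers of the Poisson zero polytope]{A Short Proof of the Formula for the Expected $f$-vector of the Poisson Zero Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kabluchko's formula for the expected face numbers of the zero cell of the stationary and isotropic Poisson hyperplane tessellation in $\R^d$. Counting each face at its highest vertex in a random direction, we show that the expected number of $\ell$-dimensional faces is
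$$
\pi^d\binom d\ell\,
\E\left[\eee^{-|\langle\xi,\eta\rangle|}\,
\ind_{\{\xi_1\eta_1>0,\ldots,\xi_\ell\eta_\ell>0\}}\right],
$$
where $\xi$ and $\eta$ are independent standard Gaussian vectors in $\R^d$. One Fourier integral evaluates this expectation. The proof treats all $d$ and $\ell$ at once. It uses neither angles of random simplices nor conic integral geometry nor the Dehn--Sommerville relations.
\end{abstract}

\maketitle

\section{Main result}

\subsection{Poisson zero polytope}\label{subsec:model}
The cell that contains the origin in a Poisson hyperplane tessellation is among the classical random polytopes of stochastic geometry; accounts of the theory are given in the books~\cite{HS,SW}. In the isotropic case, its mean number of vertices has been known for about half a century, but the full list of its mean face numbers was found only in 2019, by Kabluchko~\cite{K1}. The purpose of this note is to derive his formula directly from the definition of the cell.

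For $g\in\R^d\setminus\{0\}$ and $t\in\R$, write $H(g,t):=\{z\in\R^d:\langle g,z\rangle=t\}$. Let $\mu$ be the uniform probability measure on the unit sphere $\mathbb S^{d-1}$. The \textit{stationary and isotropic Poisson hyperplane process} of intensity $\gamma>0$ consists of the hyperplanes $H(g,t)$, where $(g,t)$ runs through a Poisson process on $\mathbb S^{d-1}\times\R$ with intensity measure $\gamma\,\mu({\rm d}g)\dd t$. These hyperplanes cut $\R^d$ into cells, and the closed cell $\cZ_d$ containing the origin is called the \textit{Poisson zero polytope}. Changing $\gamma$ only rescales it.

We take for granted the basic almost sure properties of this model; see~\cite[Sections~4.4 and~10.3]{SW}. Every bounded set meets only finitely many of the hyperplanes, any $d$ of them have exactly one common point, no $d+1$ of them have a common point, and $\cZ_d$ is a (bounded) polytope with the origin in its interior.

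\subsection{Statement of the result}
Let $f_\ell(P)$ be the number of $\ell$-dimensional faces of a polytope $P$. For $d\in\N$ put
$$
Q_d(x):=\prod_{\substack{1\leq j\leq d-1\\ d-j\text{ odd}}}(1+j^2x^2),
\qquad
T_d:=
\begin{cases}
\tanh,&\text{if $d$ is even},\\
\coth,&\text{if $d$ is odd},
\end{cases}
$$
where an empty product is $1$. Writing $[x^k]$ for the coefficient of $x^k$, and expanding $T_d(\frac{\pi}{2x})$ in its Laurent series at infinity, define
\begin{equation}\label{eq:A}
A[d,k]:=
\begin{cases}
[x^k]\,Q_d(x),&\text{if $k$ is even},\\[1mm]
[x^k]\left(T_d\left(\frac{\pi}{2x}\right)Q_d(x)\right),&\text{if $k$ is odd}.
\end{cases}
\end{equation}

\begin{theorem}[{Kabluchko~\cite[Theorem~1.1]{K1}}]\label{theo:main}
For every $d\in\N$ and every $\ell\in\{0,\ldots,d\}$,
$$
\E f_\ell(\cZ_d)=\frac{\pi^{d-\ell}}{(d-\ell)!}\,A[d,d-\ell].
$$
\end{theorem}

\subsection{Known proofs and related work}
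We are aware of two earlier routes to Theorem~\ref{theo:main}. Both start from a theorem of Kabluchko, Th\"ale and Zaporozhets~\cite[Theorem~1.21]{KTZ}, which rests on conic integral geometry and the theory of beta' polytopes. It expresses the expected face numbers of the dual of $\cZ_d$ through expected internal angles of beta' simplices, and these angles then have to be computed.

In~\cite{K1}, the angles are characterized by a triangular system of Gauss--Bonnet relations, and a guessed solution is verified by induction. This settles the case of even $d-\ell$; the other case is recovered from the Dehn--Sommerville relations. In~\cite{K2}, the recursion for the angles is solved for all beta and beta' simplices. This gives the face numbers of a whole family of Poisson polytopes, which we do not consider here. In particular, the integral formula~\eqref{eq:cosh} below is not new: it is the case $\alpha=1$ of~\cite[Theorem~2.1]{K2}.

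The present proof uses no result from these papers. Its tools are the Mecke formula, Gaussian changes of variables and a few textbook integrals. What appears to be new is the representation in Proposition~\ref{prop:gauss} and the identity behind it, Lemma~\ref{lem:matrix}.

Several of the devices are borrowed. Counting the faces of a simple polytope at their highest vertices is the standard interpretation of the $h$-vector; see McMullen~\cite{McM} (in dual form) and Kalai~\cite{Kalai}. Polytopes spanned by rescaled Gaussian vectors, which are finite dual versions of~\eqref{eq:cell}, were studied by Kabluchko and Schange~\cite{KS}. Signs of linear dependences among Gaussian vectors are exploited, through Gale duality, by Frick, Newman and Pegden~\cite{FNP} and by Kabluchko~\cite{K3}. Finally, separating coordinates by a Fourier integral is a familiar way to compute orthant probabilities; see Schange~\cite{Sch} and the references there.

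\section{Proof of Theorem~\ref{theo:main}}

\subsection{Introduction}
Fix $d\in\N$ and $\ell\in\{0,\ldots,d\}$. Throughout, $\xi$, $\eta$ and $W$ are standard Gaussian vectors in $\R^d$, and $G$ is a $d\times d$ matrix with independent standard Gaussian entries. They are independent of each other and of the hyperplane process. We write $G^{-\top}$ for the inverse of the transpose $G^\top$, and $\kappa_d=\pi^{d/2}/\Gamma(\frac d2+1)$ for the volume of the unit ball. For $a,b\in\R^d$ let
$$
\psi(a,b):=\ind_{\{a_1b_1>0,\ldots,a_\ell b_\ell>0\}},
$$
with $\psi\equiv1$ if $\ell=0$. Note that $\psi$ is \textit{scale invariant}: it does not change when either argument is multiplied by a positive number.

\begin{proposition}\label{prop:gauss}
We have
$$
\E f_\ell(\cZ_d)=\pi^d\binom d\ell\,\E\left[\eee^{-|\langle\xi,\eta\rangle|}\,\psi(\xi,\eta)\right].
$$
\end{proposition}

In Section~\ref{subsec:fourier} we deduce the theorem by evaluating the right-hand side. The proposition itself is proved in Sections~\ref{subsec:count} and~\ref{subsec:matrix}.

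\subsection{Separating the coordinates}\label{subsec:fourier}

\begin{proof}[Proof of Theorem~\ref{theo:main} given Proposition~\ref{prop:gauss}]
The characteristic function of the Cauchy distribution, after the substitution $t=\sinh u$, gives
\begin{equation}\label{eq:cauchy}
\eee^{-|\langle\xi,\eta\rangle|}
=\frac1\pi\int_\R\frac{\eee^{\ii t\langle\xi,\eta\rangle}}{1+t^2}\dd t
=\frac1\pi\int_\R\prod_{j=1}^d\eee^{\ii\xi_j\eta_j\sinh u}\,\frac{{\rm d}u}{\cosh u}.
\end{equation}
For fixed $u$, the $d$ factors are independent. Substituting $b=sa$ and integrating over $a$, we find
\begin{align*}
\E\left[\eee^{\ii\xi_1\eta_1\sinh u}\,\ind_{\{\xi_1\eta_1>0\}}\right]
&=\frac1\pi\int_0^\infty\!\!\int_0^\infty\eee^{-(a^2+b^2-2\ii ab\sinh u)/2}\dd b\dd a\\
&=\frac1\pi\int_0^\infty\frac{{\rm d}s}{(s-\ii\eee^{u})(s+\ii\eee^{-u})}\\
&=\frac{\log(\ii\eee^{-u})-\log(-\ii\eee^{u})}{2\pi\ii\cosh u}
=\frac{\frac\pi2+\ii u}{\pi\cosh u},
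\end{align*}
where $\log$ is the principal branch. The event $\{\xi_1\eta_1<0\}$ contributes the complex conjugate, so that $\E\,\eee^{\ii\xi_1\eta_1\sinh u}=1/\cosh u$. Inserting~\eqref{eq:cauchy} into Proposition~\ref{prop:gauss} and applying Fubini's theorem, we obtain
\begin{equation}\label{eq:cosh}
\E f_\ell(\cZ_d)
=\pi^{d-\ell-1}\binom d\ell\int_\R\frac{(\frac\pi2+\ii u)^\ell}{(\cosh u)^{d+1}}\dd u
=\frac{\pi^{d-\ell}}{(d-\ell)!}\,[x^\ell]F_d(x),
\end{equation}
where, for $n\in\N_0$ and $|x|<1$,
$$
F_n(x):=\frac{n!}{\pi}\int_\R\frac{\eee^{(\frac\pi2+\ii u)x}}{(\cosh u)^{n+1}}\dd u
=\frac{2^n}{\pi}\,\eee^{\pi x/2}\,
\Gamma\left(\frac{n+1+\ii x}2\right)\Gamma\left(\frac{n+1-\ii x}2\right).
$$
The last equality is Euler's beta integral in the variable $\eee^{2u}$. The reflection formula and the functional equation of the Gamma function yield
$$
F_0(x)=1+\tanh\frac{\pi x}2,\qquad
F_1(x)=x\left(1+\coth\frac{\pi x}2\right),\qquad
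F_{n+2}(x)=\bigl(x^2+(n+1)^2\bigr)F_n(x).
$$
Hence $F_d(x)=x^dQ_d(1/x)\bigl(1+T_d(\frac{\pi x}2)\bigr)$. Replacing $x$ by $1/x$, we get
$$
[x^\ell]F_d(x)=[x^{d-\ell}]\left(Q_d(x)+T_d\left(\frac\pi{2x}\right)Q_d(x)\right).
$$
The first summand is even in $x$ and the second is odd, so this coefficient is $A[d,d-\ell]$ by~\eqref{eq:A}.
\end{proof}

\subsection{Counting faces at their highest vertices}\label{subsec:count}
It is convenient to give the hyperplanes Gaussian normal vectors. Let $\Pi$ be a Poisson process on $\R^d\times\R$ whose intensity measure $\Lambda$ is the product of the standard Gaussian measure and the Lebesgue measure. The map $(g,t)\mapsto(g/\|g\|,t/\|g\|)$ preserves $H(g,t)$ and sends $\Lambda$ to $\E\|\xi\|\,\mu({\rm d}g)\dd t$. Since the value of $\gamma$ is irrelevant, we may therefore take
\begin{equation}\label{eq:cell}
\cZ_d=\{z\in\R^d:\langle g,z\rangle/t\leq1\text{ for all }(g,t)\in\Pi\}.
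\end{equation}
A point $v\in\R^d$ violates the constraint given by $(g,t)$ if and only if $t$ lies strictly between $0$ and $\langle g,v\rangle$. Thus,
\begin{equation}\label{eq:void}
\Prob[v\in\cZ_d]=\eee^{-\E|\langle\xi,v\rangle|}=\eee^{-\sqrt{2/\pi}\,\|v\|},
\qquad
\int_{\R^d}\Prob[v\in\cZ_d]\dd v=d!\,\kappa_d\left(\frac\pi2\right)^{d/2}.
\end{equation}

Almost surely, the height function $\langle W,\cdot\rangle$ takes distinct values at the vertices of $\cZ_d$. Every face then has a unique highest point, and this point is a vertex.

Consider a vertex $v$, and let $H(g_1,t_1),\ldots,H(g_d,t_d)$ be the hyperplanes through it. Let $M$ be the matrix with rows $g_1,\ldots,g_d$, and put $t:=(t_1,\ldots,t_d)^\top=Mv$ and $y:=M^{-\top}W$, so that $W=\sum_jy_jg_j$. In the affine coordinates $s_j(z):=1-\langle g_j,z\rangle/t_j$, the polytope $\cZ_d$ coincides near $v$ with the orthant $\{s_1\geq0,\ldots,s_d\geq0\}$, and the height is
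$$
\langle W,z\rangle=\langle W,v\rangle-\sum_{j=1}^dt_jy_j\,s_j(z).
$$
The $\ell$-dimensional faces containing $v$ are the sets $\cZ_d\cap\{s_j=0\text{ for all }j\notin J\}$, where $J\subset\{1,\ldots,d\}$ has $\ell$ elements. By convexity, $v$ is the unique highest point of such a face if and only if $t_jy_j>0$ for all $j\in J$. There are $\ell!(d-\ell)!$ orderings of the $d$ hyperplanes in which those indexed by $J$ come first. Consequently, almost surely,
\begin{equation}\label{eq:count}
\ell!\,(d-\ell)!\,f_\ell(\cZ_d)
=\sum_{((g_1,t_1),\ldots,(g_d,t_d))\in\Pi^d_{\neq}}
\ind_{\{M^{-1}t\in\cZ_d\}}\,\psi(t,M^{-\top}W),
\end{equation}
where $\Pi^d_{\neq}$ is the set of ordered $d$-tuples of distinct points of $\Pi$.

The multivariate Mecke formula~\cite[Corollary~3.2.3]{SW} states that, for measurable $h\geq0$,
$$
\E\sum_{(p_1,\ldots,p_d)\in\Pi^d_{\neq}}h(p_1,\ldots,p_d;\Pi)
=\int\E\,h\bigl(p_1,\ldots,p_d;\Pi\cup\{p_1,\ldots,p_d\}\bigr)\,
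\Lambda({\rm d}p_1)\cdots\Lambda({\rm d}p_d).
$$
We apply it to~\eqref{eq:count}, conditionally on $W$. Under $\Lambda^{\otimes d}$, the matrix $M$ is distributed as $G$, and $t$ is integrated against the Lebesgue measure on $\R^d$. The $d$ added hyperplanes pass through $M^{-1}t$, so they do not affect whether this point belongs to the set~\eqref{eq:cell}. After the substitution $t=Gv$, we arrive at
\begin{equation}\label{eq:mecke}
\ell!\,(d-\ell)!\,\E f_\ell(\cZ_d)
=\int_{\R^d}\Prob[v\in\cZ_d]\;\E\left[|\det G|\,\psi(Gv,G^{-\top}W)\right]\dd v.
\end{equation}

\subsection{The basic Gaussian identity}\label{subsec:matrix}
It remains to compute the expectation under the integral sign.

\begin{lemma}\label{lem:matrix}
For every $v\in\R^d\setminus\{0\}$,
$$
\E\left[|\det G|\,\psi(Gv,G^{-\top}W)\right]
=\frac{(2\pi)^{d/2}}{\kappa_d}\,\E\left[\eee^{-|\langle\xi,\eta\rangle|}\,\psi(\xi,\eta)\right].
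$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $L$. All integrands below are nonnegative, so the order of integration may be changed freely. Writing out the density of $W$ and substituting $W=G^\top y$, we have
\begin{equation}\label{eq:L}
L=(2\pi)^{-d/2}\int_{\R^d}K(y)\dd y,
\qquad
K(y):=\E\left[(\det G)^2\,\eee^{-\|G^\top y\|^2/2}\,\psi(Gv,y)\right].
\end{equation}

\vspace*{2mm}
\noindent
\textit{Step 1: Removing the matrix.}
Fix $y$, and put $S:=(I+yy^\top)^{-1/2}$ and $\delta:=\det S=(1+\|y\|^2)^{-1/2}$. Since $\|a\|^2+\langle a,y\rangle^2=\|S^{-1}a\|^2$ for $a\in\R^d$, a linear change of variables shows that, for measurable $h\geq0$,
\begin{equation}\label{eq:tilt}
\E\left[\eee^{-\langle\xi,y\rangle^2/2}\,h(\xi)\right]=\delta\,\E\,h(S\xi).
\end{equation}
The columns $c_1,\ldots,c_d$ of $G$ are independent copies of $\xi$, and $\|G^\top y\|^2=\sum_j\langle c_j,y\rangle^2$. Applying~\eqref{eq:tilt} to each column gives
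$$
K(y)=\delta^{d}\,\E\left[(\det SG)^2\,\psi(SGv,y)\right]
=\delta^{d+2}\,\E\left[(\det G)^2\,\psi(SGv,y)\right].
$$
Multiplying $G$ from the left by an independent, uniformly distributed orthogonal matrix changes neither the law of $G$ nor the value of $(\det G)^2$. Hence the direction of $Gv$ is uniformly distributed and independent of $(\det G)^2$. Moreover, $\E(\det G)^2=d!$, because the $d!$ terms in the Leibniz expansion of $\det G$ are orthonormal. By the scale invariance of $\psi$, and by~\eqref{eq:tilt} read from right to left,
\begin{equation}\label{eq:K}
K(y)=d!\,\delta^{d+2}\,\E\,\psi(S\xi,y)
=d!\,\delta^{d+1}\,\E\left[\eee^{-\langle\xi,y\rangle^2/2}\,\psi(\xi,y)\right].
\end{equation}

\vspace*{2mm}
\noindent
\textit{Step 2: Integrating over $y$.}
By the Gamma integral,
$$
\delta^{d+1}=\frac1{m_d}\int_0^\infty s^d\,\eee^{-s^2/2}\,\eee^{-\|sy\|^2/2}\dd s,
\qquad
m_d:=2^{(d-1)/2}\,\Gamma\left(\frac{d+1}2\right).
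$$
Insert this and~\eqref{eq:K} into~\eqref{eq:L}, and substitute $z=sy$. The factor $s^d$ is absorbed by the Jacobian, $\psi(\xi,y)=\psi(\xi,z)$, and $(2\pi)^{-d/2}\eee^{-\|z\|^2/2}$ is the density of $\eta$. Therefore,
$$
L=\frac{d!}{m_d}\,\E\left[\psi(\xi,\eta)\int_0^\infty
\exp\left(-\frac{s^2}2-\frac{\langle\xi,\eta\rangle^2}{2s^2}\right)\dd s\right].
$$
The inner integral is classical and equals $\sqrt{\pi/2}\;\eee^{-|\langle\xi,\eta\rangle|}$; see~\cite[3.325]{GR}. Finally, Legendre's duplication formula gives $\sqrt{\pi/2}\;d!/m_d=2^{d/2}\,\Gamma(\frac d2+1)=(2\pi)^{d/2}/\kappa_d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
By~\eqref{eq:mecke}, Lemma~\ref{lem:matrix} and~\eqref{eq:void},
$$
\ell!\,(d-\ell)!\,\E f_\ell(\cZ_d)
=d!\,\kappa_d\left(\frac\pi2\right)^{d/2}\cdot\frac{(2\pi)^{d/2}}{\kappa_d}\,
\E\left[\eee^{-|\langle\xi,\eta\rangle|}\,\psi(\xi,\eta)\right].
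$$
The constant on the right-hand side is $d!\,\pi^d$. This proves the proposition, and with it Theorem~\ref{theo:main}.
\end{proof}

\end{document}
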